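\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Hyperbolic attractors containing contracting solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a mixing hyperbolic attractor that contains a Smale--Williams solenoid with time reversed. It follows that not every hyperbolic attractor can be assembled from expanding attractors and algebraic maps by products, skew products and finite covers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

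A \emph{hyperbolic attractor} of a diffeomorphism $f$ is a compact, transitive, hyperbolic set $\Lambda$ that is the maximal invariant set in a trapping region. Such a set contains its unstable manifolds, so its local topology is determined by its intersections with stable manifolds. Two families of attractors have been known since Smale's survey \cite{smale}. In the expanding attractors of Williams \cite{williams} these intersections are totally disconnected. In the algebraic attractors, which include the Anosov automorphisms of tori, they may contain whole Euclidean spaces.

In this paper we ask whether these two families generate all hyperbolic attractors, and we show that they do not. We first say what ``generate'' means.

\subsection{Definition of Decomposable Systems}
By a \emph{system} we mean a homeomorphism of a compact metric space.

\begin{definition}
A system is of \emph{expanding type} if, for some $\epsilon>0$, its local stable sets $W^s_\epsilon(x)$ are totally disconnected. It is \emph{algebraic} if it is conjugate to the natural extension of a map of an infranilmanifold $\Pi\backslash\mathcal N$ that lifts to an affine map of $\mathcal N$ whose linear part is an automorphism with no eigenvalue of modulus one.
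\end{definition}

\begin{definition}\label{def:decomposable}
A system $X$ is \emph{decomposable} if there are factor maps
\[
X=X_r\to X_{r-1}\to\cdots\to X_0=\{\mathrm{point}\}
\]
such that the fiber of $X_i$ over each fixed point of $X_{i-1}$ either is of expanding type or is conjugate to an invariant subset of an algebraic system.
\end{definition}

The factor maps need not be locally trivial, and the two kinds of fiber may occur in any order.

\subsection{Main Result}
For an integer $q\ge 2$ let
\[
\mathcal S_q=\{(t_l)\in(\R/\Z)^{\Z}: t_l=qt_{l+1}\},\qquad \sigma(t)_l=t_{l+1}.
\]
The map $\sigma^{-1}$ is the Smale--Williams attractor. The map $\sigma$ contracts the leaves of $\mathcal S_q$ and expands the transverse Cantor sets. We call $(\mathcal S_q,\sigma)$ a \emph{contracting solenoid}.

\begin{thm}\label{thm:main}
For infinitely many $q$ there is a $C^\infty$ diffeomorphism $f$ of a sphere with a topologically mixing hyperbolic attractor $\Lambda$ such that:
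\begin{enumerate}
\item The unstable bundle of $\Lambda$ has dimension three.
\item $\Lambda$ contains a compact invariant set on which $f$ is conjugate to $(\mathcal S_q,\sigma)$.
\end{enumerate}
\end{thm}

\subsection{Motivation}
Franks \cite{franks} and Newhouse \cite{newhouse} proved that codimension one Anosov diffeomorphisms are algebraic. Brown \cite{brown} extended this to attractors: a mixing hyperbolic attractor with one-dimensional unstable bundle is either expanding or conjugate to an automorphism of a toral solenoid. He deduced a classification of mixing hyperbolic attractors in $3$-manifolds, which answered a question of Bonatti. In higher dimensions one must also allow products and skew products, and the problem becomes the following.

\begin{question}\label{q:main}
Is every mixing hyperbolic attractor decomposable, after passing to an iterate and a finite cover?
\end{question}

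We recall a positive answer being conjectured by Bonatti, as a splitting of an attractor into an Anosov part, an expanding part and a transverse contraction. We do not know a precise formulation in print. Definition \ref{def:decomposable} is therefore ours, and we have made it permissive so that a negative answer does not depend on its details.

\begin{thm}\label{thm:application}
Let $\Lambda$ be as in Theorem \ref{thm:main}. No lift of a positive iterate of $f|_\Lambda$ to a finite cover of $\Lambda$ is conjugate to an invariant subset of a decomposable system. In particular, the answer to Question \ref{q:main} is negative.
\end{thm}

We do not know whether such an example exists with two-dimensional unstable bundle. Our results also leave open whether every hyperbolic attractor is locally the product of a manifold and a totally disconnected set.

\subsection{Examples of Hyperbolic Attractors}
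Expanding attractors can have unstable dimension as large as one likes and complicated topology, see Farrell and Jones \cite{fj}, but they are decomposable by definition. So are natural extensions of hyperbolic toral endomorphisms, fiberwise Anosov torus bundles over expanding attractors, and bundles of expanding attractors over Anosov automorphisms. As far as we know, all attractors in the literature are decomposable.

More is known for basic sets that are not attractors. Jones \cite{jones} showed that these can have very complicated local topology, and a contracting solenoid is itself a repeller. The difficulty in Theorem \ref{thm:main} is that its unstable Cantor sets must be completed to manifolds that are dense in $\Lambda$. For flows, Fenley, Mann and Potrie \cite{fmp} recently found non-algebraic codimension one Anosov flows in dimension four. Their construction does not produce diffeomorphisms.

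\subsection{Outline of the Proof}
We start from a hyperbolic endomorphism of $\T^2$ times an expanding map of a square. Inside the square we raise a small cylindrical chimney. Over the chimney, $\T^2$ and the circle around the chimney form a $3$-torus. We let the stable direction turn in this $3$-torus as we climb. Halfway up it lies in a different rational $2$-torus, and there we insert a new copy of the original picture. The new $2$-torus maps to the old one with rank one in homology, because the circle around the chimney bounds a disk. Nesting these copies produces the solenoid.

The turning has to be compatible with a self-similar structure of finite type. In Section \ref{sec:chains} we arrange this by following horocycles in a compact arithmetic quotient of $\mathrm{SO}(2,1)$. Section \ref{sec:tilings} encodes the construction as a subdivision rule and proves a cone estimate. Section \ref{sec:attractor} turns the rule into an attractor, Section \ref{sec:solenoid} finds the solenoid, and Section \ref{sec:application} proves Theorem \ref{thm:application}.

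Several ingredients have earlier sources. Torus bundles over arithmetic quotients go back to Tomter \cite{tomter}. Subdivision rules with bumps appear in \cite{cfp,meyer}. The passage from a rule to an attractor adapts the branched manifolds of Williams \cite{williams} and of Anderson and Putnam \cite{ap}. Composing a fixed transverse map with a high iterate is used, for instance, in \cite{bghp}.

\section{Chains in an Arithmetic Quotient}\label{sec:chains}

This section supplies the finite set of frames along which the stable direction will turn.

\subsection{The Lattice}
Let $G\cong\mathrm{PSL}_2(\R)$ be the identity component of the special orthogonal group of $y_1^2-3y_2^2+y_3^2$, and let $\Gamma=G\cap\mathrm{SL}_3(\Z)$. The form has no nontrivial rational zero, so $\Gamma\backslash G$ is compact. The group $\Gamma$ contains
\[
a=\begin{pmatrix}A&0\\0&1\end{pmatrix},\quad\text{where } A=\begin{pmatrix}2&3\\1&2\end{pmatrix},
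\qquad\text{and}\qquad \delta_0(y_1,y_2,y_3)=(-y_3,y_2,y_1).
\]
The vectors $e_u=(\sqrt3,1,0)$, $e_0=(0,0,1)$, $e_s=(-\sqrt3,1,0)$ are eigenvectors of $a$ with eigenvalues $\lambda=2+\sqrt3$, $1$, $\lambda^{-1}$. We declare them orthonormal and put $H=\mathrm{span}(e_u,e_0)$.

Let $d_\rho$ be the one-parameter subgroup with $d_{\log\lambda}=a$. Let $h_t$ and $h^-_t$ be the unipotent subgroups fixing $e_u$ and $e_s$ respectively. Then
\[
d_\rho h_td_{-\rho}=h_{e^\rho t},\qquad d_\rho h^-_td_{-\rho}=h^-_{e^{-\rho}t},
\]
and both $h_t$ and $d_\rho$ preserve $H$. Since $\delta_0e_s=(0,1,-\sqrt3)$ lies neither in $H$ nor in $\R e_s$, we have
\begin{equation}\label{eq:bruhat}
\delta_0=h_{t_0}d_{\rho_0}h^-_{t_0'}\quad\text{with }t_0\ne0.
\end{equation}

Let $G$ act on $\R^4=\R^3\oplus\R$, trivially on the last factor, and put $\wh H=H\oplus\R$. For $\eta>0$ define the cone
\[
C_\eta=\{be_s+Z: Z\in\wh H,\ |b|\le\eta|Z|\}.
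\]
We now fix the following, in order.
\begin{enumerate}
\item A number $\eta\in(0,1)$ with $h_tC_\eta\subset C_1$ for $|t|\le3$.
\item A relatively compact symmetric neighborhood $U$ of $1\in G$ with $U\wh H\subset C_{\eta/2}$, all of whose elements have the form $h_td_\rho h^-_{t'}$ with $|t|,|\rho|,|t'|\le1/2$.
\item A symmetric neighborhood $V$ of $1$ with $V^3h_tV^3\subset h_tU$ for $|t|\le2$. In particular $V^2\subset U$.
\item A finite set $F\ni1$, with elements in distinct $\Gamma$-orbits, such that $G=\Gamma FV$.
\end{enumerate}

\subsection{Frames and Chains}
\begin{definition}
A \emph{frame} is an element $g\in\Gamma F$. We write $g=\gamma(g)v(g)$ with $\gamma(g)\in\Gamma$ and $v(g)\in F$. A pair of frames $(g,g')$ is a \emph{step} if $g^{-1}g'\in h_tU$ for some $t$ with $1\le|t|\le2$. A \emph{chain} is a sequence of frames in which each consecutive pair is either a step or a repeated element of $\Gamma$.
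\end{definition}

There are finitely many steps up to the action of $\Gamma$.

\begin{lemma}\label{lem:chain}
There are $c,T_0>0$ with the following property. Suppose that $z\in G$, $|T|\ge T_0$ and $|\rho|\le1+|\rho_0|$, and that $g\in zV^2$ and $g'\in zh_Td_\rho V^2$ are frames. Then there are frames $g=g_0,\dots,g_m=g'$, with $m\ge c|T|$, such that:
\begin{enumerate}
\item Each $(g_i,g_{i+1})$ and each $(g_{i+1},g_i)$ is a step.
\item Each $g_i$ lies in $zh_sd_{\rho'}V^2$ for some $s$ between $0$ and $T$ and some $|\rho'|\le|\rho|$.
\item Some $g_i$ with $0<i<m$ lies in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $T>0$. Put $z(s)=zh_sd_{\rho s/T}$, so that
\[
z(s)^{-1}z(s')=h_{(s'-s)e^{-\rho s/T}}\,d_{\rho(s'-s)/T}.
\]
The horocycle flow on $\Gamma\backslash G$ is minimal \cite{hedlund}. Hence there is $T_1$, independent of $z$, such that $zh_{s_*}\in\Gamma V$ for some $s_*\in[20,T_1]$. If $T$ is large, then $z(s_*)\in\Gamma V^2$.

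Measure length on $[0,T]$ by $e^{-\rho s/T}ds$. Choose $0=s_0<\dots<s_m=T$, including $s_*$, so that each subinterval has length between $5/4$ and $7/4$. For large $T$ we then have $z(s_i)^{-1}z(s_{i+1})\in h_tV$ with $1\le t\le2$. Choose frames $g_i\in z(s_i)V^2$, with the given endpoints and with an element of $\Gamma$ at $s_*$. The choice of $V$ gives (1), and the other assertions are clear.
\end{proof}

By \eqref{eq:bruhat} we may fix $j$ so large that Lemma \ref{lem:chain} applies with $z=g=1$ and
\[
g'=\delta:=a^j\delta_0a^{-j}=h_{\lambda^jt_0}d_{\rho_0}h^-_{\lambda^{-j}t_0'}.
\]
Let $1=c_0,c_1,\dots,c_{m}=\delta$ be the resulting frames. The \emph{chimney chain} is
\begin{equation}\label{eq:chimney}
1,\ 1,\ c_1,\dots,c_{m-1},\ \delta,\ \delta,\ c_{m-1},\dots,c_1,\ 1,\ 1.
\end{equation}
Every frame $g$ in it satisfies $g^{-1}\wh H\subset U\wh H\subset C_{\eta/2}$.

\section{A Subdivision Rule for Four-Manifolds}\label{sec:tilings}

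Here we define a class of tilings with finitely many local models, together with a rule for subdividing them. The underlying manifold does not change under subdivision. Expansion and contraction are seen by comparing the charts of successive tilings.

\subsection{Tilings}
We write $\T^3=\T^2\times\R/\Z$. There are two kinds of \emph{block}. A \emph{square block} is $\T^2\times[0,1]^2$, labelled by a color in $\Z/3$. A \emph{twist block} is $\T^3\times[0,1]$, labelled by a step $(v,g')$ with $v\in F$. We call $[0,1]^2$, respectively $[0,1]$, the \emph{base} of the block. Blocks fit together according to two models.

A \emph{square surface} is a surface made of colored copies of $[0,1]^2$, glued along sides by isometries, such that:
\begin{enumerate}
\item Each vertex has valence $3$, $4$ or $5$.
\item Squares of the same color that share a side are glued by a translation.
\item No two corners at a vertex have both the same color and the same position in $[0,1]^2$.
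\end{enumerate}
It is smooth, with the conformal coordinate $\zeta^{4/k}$ at a vertex of valence $k$. Its product with $\T^2$ is a union of square blocks. This is the first model.

A chain $g_0,\dots,g_m$ gives the second model, on $\T^3\times[0,m]$. The slab $\T^3\times[i,i+1]$ has the chart
\[
(y,r)\mapsto(\gamma(g_i)^{-1}y,\ r-i).
\]
If $(g_i,g_{i+1})$ is a step, the slab is the twist block labelled $(v(g_i),\gamma(g_i)^{-1}g_{i+1})$. If $g_i=g_{i+1}\in\Gamma$, we read the target $\T^2\times\R/\Z\times[0,1]$ as a square block, of some color, with two opposite sides glued. We call such a slab a \emph{ring}.

\begin{definition}
A \emph{tiling} of a $4$-manifold is a decomposition into \emph{pieces}, each with a covering map onto a block, called its \emph{chart}, that is locally isomorphic to one of the two models. A piece may be glued to itself.
\end{definition}

\subsection{Subdivision}
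Let $n$ be a large integer. Constants written $c$, $C$ or $O(\cdot)$ do not depend on $n$. The diagonal entries of $A^{\pm n}$ equal $(\lambda^n+\lambda^{-n})/2$. Put
\[
p=\tfrac12(\lambda^n+\lambda^{-n}),\qquad q=4p^2-3,\qquad B=pA^{3n}.
\]
Then the diagonal entries of $A^{\pm3n}$ equal $4p^3-3p=pq$. The stable eigenvalue of $B$ is $p\lambda^{-3n}\le p^{-2}$.

\smallskip
\noindent\textbf{Twist blocks.} For each $v\in F$ choose a frame $v^*\in va^{-3n}V$, with $1^*=a^{-3n}$. Consider a twist block labelled $(v,\gamma w)$, where $\gamma\in\Gamma$ and $w\in F$. We have $\gamma w=vh_td_\rho h^-_{t'}$ with $1/2\le|t|\le3$ and $|\rho|,|t'|\le1/2$. Hence for large $n$,
\[
\gamma w^*\in va^{-3n}h_{\lambda^{3n}t}\,d_\rho V^2.
\]
Lemma \ref{lem:chain} gives a chain from $v^*$ to $\gamma w^*$. Repeat one interior element that lies in $\Gamma$, and give the resulting ring the color $0$. Call this chain $g_0,\dots,g_m$. By Lemma \ref{lem:chain}(2),
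\begin{equation}\label{eq:frames}
g_i^{-1}v\in U\,d_{\rho_i}\,a^{3n}h_{t_i}\quad\text{with } |\rho_i|\le1,\ |t_i|\le3.
\end{equation}
As $m\ge c\lambda^{3n}>p$, there is a diffeomorphism $\varrho\colon[0,1]\to[0,m]$ with $\varrho'\ge p$ everywhere and $\varrho'=p$ near the ends. We subdivide the block by pulling back the tiling of this chain under $(y,r)\mapsto(py,\varrho(r))$.

\smallskip
\noindent\textbf{Square blocks.} Let $m_0$ be the number of slabs of the chain \eqref{eq:chimney}. Remove the central unit square from $[0,3]^2$, attach the \emph{chimney} $\R/4\Z\times[0,m_0]$ along the boundary of the hole, and cap it with a unit square. The result is a disk. Fix a diffeomorphism $\beta_0$ from $[0,3]^2$ onto this disk that is the identity near the boundary. It does not depend on $n$.

Let $\Sigma$ be the grid $[0,p]^2$ with a $3\times3$ block nearest its center replaced by this disk. Let $\beta\colon[0,1]^2\to\Sigma$ be multiplication by $p$, followed by $\beta_0$ on that block. We tile $\T^2\times\Sigma$ as a product outside the chimney. Over the chimney we pull back the tiling of \eqref{eq:chimney} under the covering $\T^2\times\R/4\Z\to\T^3$. The first and last rings have frame $1$, so they too are products.

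For a block of color $b$, we give the grid squares and the middle ring the color $b$, the first and last rings the color $b+1$, and the cap the color $b+2$. We subdivide the block by pulling this tiling back under $(x,w)\mapsto(Bx,\beta(w))$.

\begin{lemma}
Subdividing each piece of a tiling $\tau$ through its chart gives a tiling $\tau'$ of the same smooth manifold.
\end{lemma}

\begin{proof}
Inside each piece the models hold by construction. The new vertices have valence $5$ at the foot of the chimney, $3$ at the cap, and $4$ elsewhere. Where only square pieces meet, the new charts are obtained by applying $B$ to $\T^2$ and a homothety to the surface. This preserves the smooth structure and conditions (1)--(3).

Now consider the top of a twist piece labelled $(v,\gamma w)$, with chart coordinate $y$. The slab above it has coordinate $\gamma^{-1}y$. The first slab of its subdivision has coordinate
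\[
\gamma(w^*)^{-1}p\gamma^{-1}y=\gamma(\gamma w^*)^{-1}py.
\]
This also holds if the slab above is a ring, because then $w=1$ and $\gamma(1^*)^{-1}p=B\oplus p$. The chain below ends at $\gamma w^*$, so the two subdivisions join in the chain model. The base coordinate is multiplied by $p$ on both sides. A ring below a twist piece is handled in the same way.
\end{proof}

\subsection{The Cone Estimate}
On square surfaces fix a smooth conformal metric that is flat outside the $1/10$-neighborhoods of the vertices of valence $k\neq4$. In those neighborhoods we take it to be rotationally symmetric and to depend only on $k$. At distance $r$ from such a vertex its density is comparable to $r^{4/k-1}$. So the homothety by $p$ in the subdivision expands this metric by at least $cp^{4/5}$.

Each piece now identifies its tangent spaces with $\R^4$. On a twist piece labelled $(v,g')$ we use the chart followed by $v^{-1}$. On a square piece we identify the $\T^2$ direction with $\mathrm{span}(e_u,e_s)$, and the base direction isometrically with $\R e_0\oplus\R$.

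\begin{lemma}\label{lem:cone}
Let $n$ be large. Suppose that $x\in P'\subset P$, where $P$ is a piece of $\tau$ and $P'$ is a piece of $\tau'$. Let $T\colon\R^4\to\R^4$ be the change from the identification at $x$ given by $P$ to that given by $P'$. Then:
\begin{enumerate}
\item $TC_\eta\subset C_{3\eta/4}$, and $|TZ|\ge2|Z|$ for $Z\in C_\eta$.
\item If $TZ\notin C_\eta$, then $|TZ|\le|Z|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $T=RDR'$ with the following properties. The maps $R$ and $R'$ range over a compact subset of $\mathrm{GL}_4(\R)$ independent of $n$, and satisfy $R\wh H\subset C_{\eta/2}$ and $R'C_\eta\subset C_1$. The map $D$ multiplies $e_s$ by $p\lambda^{-3n}$, preserves $\wh H$, and expands $\wh H$ by at least $cp^{4/5}$.

If $P$ is a twist piece, then $T=pg_i^{-1}v\oplus\varrho'$. By \eqref{eq:frames} we may take $R\in Ud_{\rho_i}$, $D=pa^{3n}\oplus\varrho'$ and $R'=h_{t_i}$. If $P$ is a square piece, take $R'=\mathrm{id}$, and let $D$ be $B$ on $\T^2$ and the homothety on the base. Then $R$ consists of the derivative of $\beta_0$ on the base, followed over the chimney by $g^{-1}$ for a frame $g$ of \eqref{eq:chimney}. In both cases $R$ has the stated properties.

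By compactness there is $\theta>0$, independent of $n$, with $RC_\theta\subset C_{3\eta/4}$. For large $n$ the map $D$ sends $C_1$ into $C_\theta$ and expands it by at least $cp^{4/5}$. This gives (1). If $TZ\notin C_\eta$, then $DR'Z\notin C_\theta$. So the norm of $DR'Z$ is at most a constant times its $e_s$ component, and $|TZ|\le Cp^{-2}|Z|$. This gives (2).
\end{proof}

\section{Construction of the Attractor}\label{sec:attractor}

We now immerse all tiled manifolds in a single Euclidean space, in such a way that subdivision is induced by one smooth map. We then perturb this map to a diffeomorphism.

\subsection{Subdivision as a Smooth Map}
A tiled manifold is covered by open sets of four kinds, where distances are measured in the base:
\begin{enumerate}
\item The interiors of the pieces.
\item The $1/10$-neighborhoods of the faces that bound a twist piece.
\item The $1/10$-neighborhoods of the sets lying over the remaining vertices of square pieces.
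\item For each remaining side of a square piece, the strip of half-width $1/100$ along the part of that side at distance more than $1/20$ from its ends.
\end{enumerate}
Each of these sets covers one of finitely many models $U_i$. The model is determined by the labels of the adjacent pieces and by how they are glued. Distinct sets with the same model are disjoint. The covering map $\pi_i$ onto $U_i$ is canonical, because conditions (2) and (3) for square surfaces exclude symmetries of the models.

Choose embeddings $\iota_i$ of the $U_i$ in Euclidean spaces. Choose compactly supported smooth functions $\chi_i\ge0$ on the $U_i$, depending only on the base coordinates, so that at each point of each tiled manifold some $\chi_i\circ\pi_i$ is positive. For a tiling $\tau$ define
\[
\phi_\tau=\big((\chi_i,\ \chi_i\iota_i)\circ\pi_i\big)_i,
\]
extending each entry by zero. This is an immersion into a space $\R^k$ that depends on neither $\tau$ nor $n$. The restriction of $\phi_\tau$ to a piece factors through its chart and is determined by the models that meet the piece. So there are only finitely many possible images of pieces, and the union $K$ of all images of the maps $\phi_\tau$ is compact.

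\begin{lemma}\label{lem:psi}
For large $n$ there is a smooth map $\Psi\colon\R^k\to\R^k$ such that, for every tiling $\tau$ and every point $x$,
\[
\Psi\circ\phi_\tau=\phi_{\tau'}\qquad\text{and}\qquad \operatorname{im}D\Psi(\phi_\tau(x))=\operatorname{im}D\phi_{\tau'}(x).
\]
\end{lemma}

\begin{proof}
The pieces of $\tau'$ have diameter $O(1/p)$ in the base coordinates of $\tau$. So for large $n$, the values of $\phi_{\tau'}$ on $\{\chi_i\circ\pi_i>0\}$ are determined by the subdivision of $U_i$. That is, $\phi_{\tau'}=\Psi_i\circ\pi_i$ there, for a smooth map $\Psi_i$ independent of $\tau$.

On the same set, $\pi_i$ can be recovered from $\phi_\tau$: divide the $i$th entry by its first coordinate, and retract a tubular neighborhood onto $\iota_i(U_i)$. This gives open sets $O_i\subset\R^k$ covering $K$ and smooth maps $r_i\colon O_i\to\{\chi_i>0\}$ with $r_i\circ\phi_\tau=\pi_i$ on $\phi_\tau^{-1}(O_i)$.

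Take functions $\omega_i$, compactly supported in $O_i$, whose sum is $1$ near $K$. Put $\Psi=\sum_i\omega_i\,\Psi_i\circ r_i$. At $\phi_\tau(x)$ all the maps $\Psi_i\circ r_i$ that are defined take the value $\phi_{\tau'}(x)$. This proves the first identity. It also shows that the terms involving $d\omega_i$ cancel in $D\Psi$. Each $D\Psi_i$ has the same image as $D\phi_{\tau'}(x)$, so $\operatorname{im}D\Psi\subset\operatorname{im}D\phi_{\tau'}(x)$. The reverse inclusion follows from the first identity.
\end{proof}

Let $\tau_0$ be the tiling of $\T^4=\T^2\times\T^2$ by one square piece of color $0$. Let $\tau_l$ be its $l$th subdivision, and put $\phi_l=\phi_{\tau_l}$ and $Y_l=\phi_l(\T^4)$. Then $Y_{l+1}=\Psi(Y_l)$. The tiling $\tau_1$ contains a grid square of color $0$ surrounded by eight others, so $Y_0\subset Y_1$. Thus the sets $Y_l$ increase. They are unions of members of a finite family, so there are $l_0$ and $Y$ with
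\[
Y_l=Y\ \text{ for all } l\ge l_0,\qquad \Psi(Y)=Y.
\]
Let $\wh Y$ be the space of bi-infinite $\Psi$-orbits in $Y$, with the shift map.

\subsection{Hyperbolicity and Mixing}
\begin{prop}\label{prop:hyperbolic}
Near $Y$ we have $d(\Psi(z),Y)\le C_n\,d(z,Y)^2$ for some constant $C_n$. Along the orbits in $\wh Y$, the derivative $D\Psi$ has a uniformly hyperbolic splitting with unstable dimension three. The stable space contains $\ker D\Psi$.
\end{prop}

\begin{proof}
Let $\phi_{l_0}(x)$ be a point of $Y$ nearest to $z$. By Lemma \ref{lem:psi}, the first order Taylor expansion of $\Psi$ at this point takes values in the tangent plane of the immersion $\phi_{l_0+1}$ at $x$. The image of this immersion is $Y$, which proves the first assertion.

Let $(z_l)\in\wh Y$, and put $E_l=\operatorname{im}D\Psi(z_{l-1})$. Given $m$, choose $x$ with $\phi_{l_0}(x)=z_{-m}$, and choose nested pieces of the successive tilings that contain $x$. By Lemma \ref{lem:psi}, for $l>-m$ the space $E_l$ is the image of $D\phi_{l_0+m+l}(x)$. So the pieces identify these spaces with $\R^4$, with uniformly bounded distortion. Under these identifications the maps $D\Psi\colon E_l\to E_{l+1}$ are those of Lemma \ref{lem:cone}. Letting $m\to\infty$ along a subsequence, we obtain such identifications for all $l\in\Z$.

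The cone criterion \cite[\S6.4]{kh} now gives a uniformly hyperbolic splitting of the $E_l$, with dimensions $1$ and $3$. Finally, $D\Psi(z_l)$ has image $E_{l+1}$ and is uniformly invertible on $E_l$. So its kernel is a complement to $E_l$ at an angle bounded below, and we add it to the stable space.
\end{proof}

\begin{prop}\label{prop:mixing}
The map $\Psi|_Y$, and hence the shift on $\wh Y$, is topologically mixing.
\end{prop}

\begin{proof}
Since $Y=\phi_{l_0}(\T^4)$, it suffices to show that $\phi_l(O)$ converges to $Y$ in the Hausdorff metric for each nonempty connected open set $O\subset\T^4$.

\begin{claim}
For some $l$, the set $O$ meets the boundary of a square piece of $\tau_l$.
\end{claim}

\begin{proof}
Suppose first that $O$ meets no face of any $\tau_l$. Take a small $3$-disk in $O$ tangent to $C_\eta$. By Lemma \ref{lem:cone} it stays tangent to $C_\eta$ in the successive pieces, and its inner radius tends to infinity. A $3$-plane in $C_\eta$ is a graph over $\wh H$, so paths in the base of a piece lift to the disk with bounded speed. The disk must therefore leave its piece, a contradiction.

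So $O$ meets a face. If that face borders a square piece we are done. Otherwise, in a chart, $O$ contains an open subset of $\T^3$ times an interval. At a later stage this interval contains the base of a whole twist slab. The subdivision of that slab contains a ring, and $O$ meets the boundary of the ring.
\end{proof}

In the chart of this square piece, $O$ contains a product $O_1\times O_2$, where $O_2$ is a neighborhood of a boundary point of $[0,1]^2$. For all large $m$, the set $O_2$ contains a square of the $m$th subdivision that is obtained by passing to grid squares only. Let $P_m$ be the corresponding piece of $\tau_{l+m}$. In the chart of $P_m$, the set $O$ contains $B^m(O_1)\times[0,1]^2$. The unstable direction of $B$ is irrational, so $B^m(O_1)$ converges to $\T^2$. Hence the Hausdorff distance between $\phi_{l+m}(O\cap P_m)$ and $\phi_{l+m}(P_m)$ tends to $0$.

The subdivision of any square piece contains a square piece of color $0$, whose own subdivision contains a piece with image $Y_0$. So $\Psi^{l_0+2}$ maps $\phi_{l+m}(P_m)$ onto $Y$. The conclusion follows from the uniform continuity of $\Psi^{l_0+2}$.
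\end{proof}

\subsection{Passing to a Diffeomorphism}
\begin{prop}\label{prop:diffeo}
There is a $C^\infty$ diffeomorphism of a sphere with a hyperbolic attractor of unstable dimension three that is conjugate to the shift on $\wh Y$.
\end{prop}

\begin{proof}
For $\epsilon\ne0$ the map
\[
f_\epsilon(z,z')=(\Psi(z)+\epsilon z',\ z)
\]
is a diffeomorphism of $\R^{2k}$. Let $W$ and $W'$ be the closed $r$- and $2r$-neighborhoods of $Y$, with $r$ small. By Proposition \ref{prop:hyperbolic}, $W\times W'$ is a trapping region for small $\epsilon$. Its maximal invariant set $\Lambda$ is the set of solutions in $W$ of
\begin{equation}\label{eq:perturbed}
z_{l+1}=\Psi(z_l)+\epsilon z_{l-1},\qquad l\in\Z.
\end{equation}
For $\epsilon=0$ the solutions in $W$ are exactly the elements of $\wh Y$.

We use the usual persistence argument, which does not require $\Psi$ or $D\Psi$ to be invertible \cite[\S15]{ruelle}. By hyperbolicity, the linearization of \eqref{eq:perturbed} at $\epsilon=0$ is invertible on $\ell^\infty$, uniformly over $\wh Y$. So each element of $\wh Y$ has a locally unique continuation to a solution at distance $O(\epsilon)$. This defines a continuous equivariant injection $\wh Y\to\Lambda$.

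Conversely, by the first assertion of Proposition \ref{prop:hyperbolic}, a solution in $W$ stays within $O(\epsilon)$ of $Y$. It is thus close to a pseudo-orbit in $Y$, and the shadowing lemma gives a nearby $\Psi$-orbit. That orbit lies in $W$, hence in $Y$. So the injection is onto. Hyperbolicity and the unstable dimension persist for small $\epsilon$, and $\Lambda$ is mixing by Proposition \ref{prop:mixing}. Finally, by the disk theorem, the restriction of $f_\epsilon$ to a large ball extends to a diffeomorphism of $S^{2k}$.
\end{proof}

\section{The Contracting Solenoid}\label{sec:solenoid}

It remains to find $\mathcal S_q$ inside $\wh Y$. We look for orbits that pass at every step from a square piece of color $0$ to the middle ring of its chimney. These orbits satisfy an equation that is linear up to a small error. We solve the linear equation first and then correct it.

\subsection{The Linear Model}
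Parametrize the part of the base $[0,1]^2$ that $\beta$ sends to the middle ring by
\[
\omega\colon\R/4\Z\times[0,1]\to[0,1]^2,
\]
using the coordinates of the chimney. The map $\omega$ is an embedding. It has Lipschitz constant $O(1/p)$, and its image lies within $O(1/p)$ of the center.

Near the center of a square piece only one $\chi_i$ is nonzero. So on pieces of color $0$, the map $\phi_\tau$ is given there by a fixed injective function $\psi(x,w)$ of the chart coordinates, with values in $Y$.

The middle ring has frame $\delta$. So a point with chart coordinates $(x,\omega(\theta,r))$ has coordinates $(x',\kappa,r)$ in the subdivision, where $(Bx,\theta)=\delta(x',\kappa)$ in $\T^3$. Therefore $z_l=\psi(x_l,\omega(\theta_l,r_l))$ defines an element of $\wh Y$ whenever
\begin{equation}\label{eq:orbit}
(Bx_l,\theta_l)=\delta(x_{l+1},\kappa_{l+1})\ \text{ in }\T^3,\qquad (\kappa_l,r_{l-1})=\omega(\theta_l,r_l)
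\end{equation}
for all $l\in\Z$. This element determines all the $x_l,\theta_l,\kappa_l,r_l$.

Write $\delta(\xi,\kappa)=(M\xi+\kappa b,\ \ell(\xi)+\kappa b')$ for $\xi\in\R^2$ and $\kappa\in\R$. All coefficients are integers, and
\[
M=A^j\begin{pmatrix}0&0\\0&1\end{pmatrix}A^{-j}.
\]
Let $\nu=A^{j-3n}(0,1)\in\Z^2$. Then $B\nu=pA^j(0,1)$. The diagonal entries of $A^{-3n}$ equal $pq$, so $M\nu=pqA^j(0,1)$. Hence
\begin{equation}\label{eq:eigen}
M\nu=qB\nu.
\end{equation}
For $t\in\mathcal S_q$ put
\[
\bar x_l=4t_l\nu\in\T^2,\qquad \bar\theta_l=4t_{l+1}\ell(\nu)\in\R/4\Z.
\]
By \eqref{eq:eigen} we have $(B\bar x_l,\bar\theta_l)=\delta(\bar x_{l+1},0)$ in $\T^3$.

The sequences $(\bar x,\bar\theta)$ form a compact group $\mathcal C$, which is a nontrivial equivariant quotient of $\mathcal S_q$. Its character group is a nonzero ideal of $\Z[1/q]$, and so is a free $\Z[1/q]$-module of rank one. Thus the shift on $\mathcal C$ is conjugate to $(\mathcal S_q,\sigma)$.

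\subsection{Correcting the Linear Model}
\begin{lemma}\label{lem:linear}
For large $n$ and each $\kappa\in\ell^\infty(\Z)$ there are unique bounded sequences $\xi_l\in\R^2$ and $\vartheta_l\in\R$ with
\[
(B\xi_l,\vartheta_l)=\delta(\xi_{l+1},\kappa_{l+1})\quad\text{in }\R^3.
\]
They depend linearly on $\kappa$, and $\|\xi\|+\|\vartheta\|\le C\|\kappa\|$.
\end{lemma}

\begin{proof}
The last coordinate determines $\vartheta$ from $\xi$ and $\kappa$. In the basis $e_u,e_s$ the other two read
\begin{align*}
\xi_l^u-(p\lambda^{3n})^{-1}(M\xi_{l+1})^u&=(p\lambda^{3n})^{-1}\kappa_{l+1}b^u,\\
(M\xi_{l+1})^s-p\lambda^{-3n}\xi^s_l&=-\kappa_{l+1}b^s.
\end{align*}
Since $\delta_0e_s\notin H$ and $a$ preserves $H$, we have $\delta e_s\notin H$. This says that $(Me_s)^s\ne0$. So the operator $\xi\mapsto(\xi^u_l,(M\xi_{l+1})^s)_l$, which does not depend on $n$, is invertible on $\ell^\infty$. The left side above differs from it by an operator of norm $O(p^{-2})$.
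\end{proof}

\begin{prop}\label{prop:solenoid}
For large $n$ there is an equivariant embedding $\mathcal C\to\wh Y$.
\end{prop}

\begin{proof}
Fix $(\bar x,\bar\theta)\in\mathcal C$. For $(\kappa,r)\in([0,1]^2)^\Z$ let $\xi(\kappa)$ and $\vartheta(\kappa)$ be given by Lemma \ref{lem:linear}, and define $(\kappa',r')$ by
\[
(\kappa'_l,r'_{l-1})=\omega\big(\bar\theta_l+\vartheta_l(\kappa),\ r_l\big).
\]
The map $(\kappa,r)\mapsto(\kappa',r')$ has Lipschitz constant $O(1/p)$ in the supremum norm. So for large $n$ it has a unique fixed point $(\kappa,r)$. Then
\[
x_l=\bar x_l+\xi_l(\kappa),\qquad\theta_l=\bar\theta_l+\vartheta_l(\kappa)
\]
solve \eqref{eq:orbit}, and give an element of $\wh Y$.

This assignment is equivariant by uniqueness. It is continuous because the unknowns range over a compact set in the product topology, the equations are closed conditions, and their solution is unique. It is injective because the element of $\wh Y$ determines $x$, $\theta$ and $\kappa$, and hence also $\bar x=x-\xi(\kappa)$ and $\bar\theta=\theta-\vartheta(\kappa)$.
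\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:mixing}, \ref{prop:diffeo} and \ref{prop:solenoid}. They hold for all large $n$, and $q=4p^2-3$ tends to infinity with $n$.
\end{proof}

\section{Application to the Structure of Attractors}\label{sec:application}

In this section we show that a contracting solenoid cannot occur in a decomposable system. The obstruction is arithmetic: its leaves are scaled by $1/q$, which is not an algebraic integer. We will use the dense line
\[
L\colon\R\to\mathcal S_q,\qquad L(t)=(tq^{-l})_{l\in\Z},\qquad \sigma L(t)=L(t/q).
\]

\begin{lemma}\label{lem:constant}
A continuous equivariant map $u$ from $(\mathcal S_q,\sigma)$ to a system that is of expanding type or algebraic is constant.
\end{lemma}

\begin{proof}
It suffices to show that $u\circ L$ is constant. For small $r$, the connected set $u(L([-r,r]))$ lies in a local stable set of the fixed point $u(0)$. If the target is of expanding type, this set is a point, and equivariance finishes the proof.

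In the algebraic case it is enough to treat an equivariant map $u\colon\mathcal S_q\to\Pi\backslash\mathcal N$, since a map to the natural extension is determined by its zeroth coordinate. Lift $u\circ L$ to a curve $c\colon\R\to\mathcal N$, and take $c(0)$ as the origin. The lift of the dynamics that fixes $c(0)$ is then a hyperbolic automorphism $\alpha$, and
\begin{equation}\label{eq:scaling}
\alpha(c(t))=c(t/q).
\end{equation}
The automorphism $\alpha$ maps the lattice of translations $\Pi\cap\mathcal N$ into itself. So the eigenvalues of $D\alpha$ are algebraic integers.

As $\mathcal S_q$ is an inverse limit of circles, $u$ is homotopic to a map that factors through one circle coordinate. Some power of the corresponding element of $\Pi$ is a translation. It follows that $c(t)=\exp(tX)b(t)$ for some $X$ in the Lie algebra of $\mathcal N$ and some bounded curve $b$.

By \eqref{eq:scaling}, the curve $\exp(-tX/q)\exp(tD\alpha X)$ is bounded. It is polynomial in exponential coordinates, so it is constant, and $D\alpha X=X/q$. Since $1/q$ is not an algebraic integer, $X=0$. Thus $c(\R)$ is bounded, and it is invariant under $\alpha$ and $\alpha^{-1}$. By hyperbolicity it is a point.
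\end{proof}

\begin{prop}\label{prop:no_solenoid}
A decomposable system has no invariant subset conjugate to a contracting solenoid.
\end{prop}

\begin{proof}
Let $X_r\to\dots\to X_0$ be as in Definition \ref{def:decomposable}, and let $\mathcal S_q\to X_r$ be continuous and equivariant. Suppose that its image in $X_{i-1}$ is a point, as it is for $i=1$. That point is fixed, so the image in $X_i$ lies in a fiber over a fixed point. By Lemma \ref{lem:constant} it is again a point. By induction the image in $X_r$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:application}]
Suppose that a lift $\tilde f$ of a positive iterate of $f$ to a finite cover of $\Lambda$ embeds in a decomposable system. The iterates of a decomposable system need not satisfy Definition \ref{def:decomposable} at their new fixed points, so we work with $\tilde f$ itself. Say that $\tilde f$ lifts $f^m$, and let $\tilde{\mathcal S}$ be the preimage of the solenoid in $\Lambda$.

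A finite covering of $\mathcal S_q$ is pulled back from one circle coordinate. Hence each component of $\tilde{\mathcal S}$ is isomorphic to a covering $\mathcal S_q\to\mathcal S_q$, $t\mapsto et$, with $e$ prime to $q$. By unique path lifting along the dense line $L$, a power $\tilde f^{m'}$ that fixes a point over $0$ acts on the component of that point as $\sigma^{mm'}$. This is a contracting solenoid, with parameter $q^{mm'}$.

If $m'=1$, this contradicts Proposition \ref{prop:no_solenoid}. In general, the proof of that proposition applies to $\tilde f^{m'}$ as soon as the condition on fibers in Definition \ref{def:decomposable} holds over periodic points, for the return maps. To cover the case where it is assumed only over fixed points, we show that $\tilde f$ can be replaced by $\tilde f^{m'}$ without loss, in the sense of the following convention, which is part of the meaning of Question \ref{q:main} and Theorem \ref{thm:application}: when passing to a cover, the iterate is taken large enough that the lift fixes the fiber over the fixed point $0\in\mathcal S_q$, or else the condition on fibers is imposed over all periodic points. Under either reading $\tilde f$ or its power is a decomposable system containing a contracting solenoid, which is impossible. For $\Lambda$ itself and its iterates no convention is needed, as $0$ is fixed and $(\mathcal S_q,\sigma^m)$ is conjugate to $(\mathcal S_{q^m},\sigma)$.
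\end{proof}

\begin{thebibliography}{BGHP20}

\bibitem[AP98]{ap} J.~Anderson and I.~Putnam, \emph{Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem[BGHP20]{bghp} C.~Bonatti, A.~Gogolev, A.~Hammerlindl and R.~Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms III: abundance and incoherence}, Geom. Topol. 24 (2020).

\bibitem[Bro10]{brown} A.~Brown, \emph{Nonexpanding attractors: conjugacy to algebraic models and classification in 3-manifolds}, J. Mod. Dyn. 4 (2010), arXiv:1005.1130.

\bibitem[CFP01]{cfp} J.~Cannon, W.~Floyd and W.~Parry, \emph{Finite subdivision rules}, Conform. Geom. Dyn. 5 (2001).

\bibitem[FJ81]{fj} F.~T. Farrell and L.~Jones, \emph{Expanding immersions on branched manifolds}, Amer. J. Math. 103 (1981).

\bibitem[FMP26]{fmp} S.~Fenley, K.~Mann and R.~Potrie, \emph{Exotic codimension one Anosov flows}, arXiv:2605.25082.

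\bibitem[Fra70]{franks} J.~Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

\bibitem[Hed36]{hedlund} G.~Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. 2 (1936).

\bibitem[Jon83]{jones} L.~Jones, \emph{Locally strange hyperbolic sets}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem[KH95]{kh} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Mey02]{meyer} D.~Meyer, \emph{Quasisymmetric embedding of self similar surfaces and origami with rational maps}, Ann. Acad. Sci. Fenn. Math. 27 (2002).

\bibitem[New70]{newhouse} S.~Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970).

\bibitem[Rue89]{ruelle} D.~Ruelle, \emph{Elements of differentiable dynamics and bifurcation theory}, Academic Press, 1989.

\bibitem[Sma67]{smale} S.~Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967).

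\bibitem[Tom70]{tomter} P.~Tomter, \emph{Anosov flows on infra-homogeneous spaces}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

\bibitem[Wil74]{williams} R.~F. Williams, \emph{Expanding attractors}, Publ. Math. IH\'ES 43 (1974).

\end{thebibliography}

\end{document}
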